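\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\Amp{\operatorname{Amp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Pic{\operatorname{Pic}}
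\newcommand\Spec{\operatorname{Spec}}
\newcommand\red{\mathrm{red}}

\title[Actions of flat group schemes]
{Quasi-projectivity for actions of flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorems of Sumihiro and Brion on actions of connected
algebraic groups to flat group schemes with connected fibers over any
noetherian ring. Only the quotient stack is required to be normal.
\end{abstract}

\maketitle

\section{Introduction}

The local study of algebraic group actions rests on a theorem of Sumihiro
\cite{Su74} for linear groups, which Brion extended to all smooth connected
algebraic groups over an algebraically closed field
\cite[Thms.~1, 2]{Br10}. It states that \emph{a normal variety on which
such a group acts is a union of stable quasi-projective open subsets, and
each of these embeds equivariantly into a homogeneous projective bundle over
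an abelian variety}. In the same paper, Brion raised the problem of
extending these results to group schemes. We do this for flat group schemes
with connected fibers. We assume neither that the group is smooth or affine,
nor that the base is normal, nor that the scheme acted on is flat over the
base.

\smallskip

We first fix our conventions. Let $R$ be a noetherian ring and $S=\Spec R$.
All $S$-schemes are separated and of finite type, and products are taken
over $S$. An $S$-scheme is \emph{quasi-projective} if it carries an ample
invertible sheaf. Throughout, $G$ is a flat $S$-group scheme with connected
fibers; these are then geometrically irreducible. If $U$ is open in a
$G$-scheme $X$, the image $G\cdot U$ of $G\times U$ under the action is open
and $G$-stable.

The quotient $[X/G]$ is an algebraic stack by \cite[Thm.~6.1]{Ar74}. As
Brion does over a field \cite{Br24}, we call $X$ \emph{$G$-normal} if this
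stack is normal. Every normal $G$-scheme is $G$-normal, since $X\to[X/G]$ is
faithfully flat. The converse holds if $G$ is smooth. In general, a
$G$-normal scheme need be neither reduced nor unibranch.

\begin{theorem}\label{thm:qp}
Let $X$ be a $G$-normal $G$-scheme and $U\subset X$ a quasi-projective open
subset. Then $G\cdot U$ is quasi-projective. In particular, $X$ is covered
by $G$-stable quasi-projective open subsets.
\end{theorem}

For normal varieties over an arbitrary field, see Brion \cite{Br17} and
Benoist \cite[Cor.~3, Thm.~9]{Be13}. The earlier results over a base require
the base to be normal, and restrict both $G$ and the morphism $X\to S$.
Raynaud treats smooth $X$ \cite[V 3.10, V 3.14]{Ra70}. So does Guo
\cite{Gu22}, who allows coherent bases and assumes $G$ smooth over the
points whose local ring is a valuation ring. Sumihiro \cite[\S 3]{Su75}
treats smooth affine $G$ and flat $X$, with geometrically normal generic
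fibers and geometrically integral fibers in codimension one.

\smallskip

The embedding theorem extends as follows.

\begin{theorem}\label{thm:lin}
Let $X$ be a $G$-normal, quasi-projective $G$-scheme, and let
$\Sigma\subset S$ be the image of its set of generic points.

\smallskip\noindent
{\rm (i)} If the fibers of $G$ over $\Sigma$ are affine, then $X$ carries an
ample $G$-linearized invertible sheaf. It admits an equivariant immersion
into $\bP(V)$ for some $G$-module $V$, finitely generated over $R$.

\smallskip\noindent
{\rm (ii)} Let $q:G\to A$ be a faithfully flat homomorphism to an abelian
scheme. Assume that the fibers of $\ker q$ are connected, that those over
$\Sigma$ are affine, and that the generic points of $X$ have affine
stabilizers. Then for some $m\ge1$ there is a $G$-morphism $\psi:X\to A$,
where $G$ acts on $A$ by translations via $mq$. Moreover, $\psi$ lifts to an
equivariant immersion of $X$ into $\bP(\cV)$, for some $G$-linearized
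coherent sheaf $\cV$ on $A$.
\end{theorem}

For a faithful action of a smooth group on a variety over an algebraically
closed field, the assumptions of (ii) hold for the Albanese morphism of $G$,
and we recover \cite[Thm.~2]{Br10}. Over a base, the embedding statement
needs some assumption on $G$; see Example \ref{ex:node}.

\smallskip

Call $X$ \emph{homogeneous} if $X\to S$ and $G\times X\to X\times X$ are
faithfully flat. Such a scheme may well be non-normal, but it is $G$-normal
when $S$ is normal. This gives:

\begin{corollary}
Assume that $S$ is normal. Then every homogeneous $G$-scheme, and in
particular $G$, is quasi-projective Zariski locally on $S$. If the generic
fibers of $G$ are affine, then $G$ is quasi-affine.
\end{corollary}

For smooth $G$ these are theorems of Raynaud \cite[VI 2.5, VII 2.2]{Ra70}.
Flat group schemes over one-dimensional bases were studied by Anantharaman
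\cite{An73}.

\smallskip

The proofs of Raynaud and Brion use the theorem of the square on $X$. We
replace it with a statement that needs no normality. The \emph{ample locus}
$\Amp(L)$ of an invertible sheaf $L$ on $X$ is the union of those
non-vanishing loci $X_s$ that are affine, where $s$ runs over the sections
of positive powers of $L$. The restriction of $L$ to $\Amp(L)$ is ample, and
$L$ is ample exactly when $\Amp(L)=X$. A scheme is \emph{divisorial} if it
is covered by ample loci.

\begin{theorem}\label{thm:amp}
Let $X$ be any $S$-scheme.

\smallskip\noindent
{\rm (i)} Let $T$ be a smooth $S$-scheme with geometrically connected
fibers, and $\cL$ an invertible sheaf on $T\times X$. Then $\Amp(\cL_t)$ is
independent of $t\in T(S)$.

\smallskip\noindent
{\rm (ii)} If $G$ is smooth and acts on $X$, then every ample locus in $X$
is $G$-stable. Hence a point has a $G$-stable quasi-projective neighborhood
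if and only if it has a $G$-stable divisorial neighborhood.
\end{theorem}

For normal varieties over an algebraically closed field, the invariance of
ampleness under algebraic equivalence is due to Benoist
\cite[Prop.~7]{Be13}, by a different method.

\smallskip

The three theorems are proved in Sections \ref{sec:qp}--\ref{sec:amp}, and
the corollary at the end of Section \ref{sec:lin}. Section \ref{sec:ex}
contains examples concerning the assumptions.

\section{Proof of Theorem \ref{thm:qp}}\label{sec:qp}

We first show that ample loci are constant in smooth families. Next we
construct a smooth space $P$ of finite subschemes of $G$, and a family of
invertible sheaves on $G\cdot U$ parametrized by $P$. Finally, we modify
this family so that it descends to $G\cdot U$.

We write Picard groups additively. The set $\Amp(L)$ depends only on the
positive ray through $L$ in $\Pic(X)_\bQ$, so it is defined for all
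$L\in\Pic(X)_\bQ$. We denote by $\Nm$ the norm along a finite locally free
morphism; it commutes with base change.

\begin{lemma}\label{lem:amp}
{\rm (i)} $\Amp(L)\cap\Amp(L')\subset\Amp(L+L')$.

\noindent
{\rm (ii)} The formation of $\Amp(L)$ commutes with any flat base change
$R\to R'$ of noetherian rings.
\end{lemma}

\begin{proof}
On an affine scheme, the non-vanishing locus of a section of an invertible
sheaf is affine. This gives (i).

For (ii), the preimage of $\Amp(L)$ clearly lies in $\Amp(L_{R'})$.
Conversely, let $x'\in\Amp(L_{R'})$ have image $x$. Let $W$ be an affine
neighborhood of $x$, and $\cI$ the ideal of $X\setminus W$. For some $m>0$,
a section of $(\cI\otimes L^{\otimes m})_{R'}$ does not vanish at $x'$. By
flat base change, some section $s$ of $\cI\otimes L^{\otimes m}$ does not
vanish at $x$. Then $X_s\subset W$, so $X_s$ is affine.
\end{proof}

Call $N\in\Pic(X)_\bQ$ \emph{negligible} if $\Amp(L+cN)=\Amp(L)$ for all
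$L\in\Pic(X)_\bQ$ and $c\in\bQ$. The negligible classes form a subspace, and
we write $\equiv$ for congruence modulo that subspace.

Call a subset $B\subset\Pic(X)_\bQ$ \emph{bounded} if, for every $L$ and
every $x\in\Amp(L)$, there is $c>0$ such that $x\in\Amp(cL\pm N)$ for all
$N\in B$. By Lemma \ref{lem:amp} (i), every larger $c$ then works too, and
sums of bounded sets are bounded. Adding negligible classes preserves
boundedness.

\begin{lemma}\label{lem:bounded}
{\rm (i)} If $R$ is local, $T$ is an $S$-scheme and $\cN\in\Pic(T\times X)$,
then $\{\cN_t \mid t\in T(S)\}$ is bounded.

\noindent
{\rm (ii)} If $\{iN\mid i\ge1\}$ is bounded, then $N\equiv0$.

\noindent
{\rm (iii)} Let $f:\bZ\to\Pic(X)_\bQ$ have bounded image, and put
$\Delta f(i)=f(i+1)-f(i)$. If $\Delta^rf\equiv0$ for some $r\ge1$, then
$\Delta f\equiv0$.
\end{lemma}

\begin{proof}
(i) Since $R$ is local, we may assume $T$ affine. Let $x\in X_s$, where $s$
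is a section of $L$ and $X_s$ is affine. On the affine scheme
$T\times X_s$, the sheaf $\cN$ is generated by finitely many sections. For
$c\gg0$, their products with $s^c$ extend to sections of $cL+\cN$ that
vanish outside $T\times X_s$. For any $t$, one of them restricts to a
section of $cL+\cN_t$ that does not vanish at $x$, and its non-vanishing
locus is affine. The same applies to $-\cN$.

(ii) Let $x\in\Amp(L)$, let $c$ be as in the definition of boundedness, and
let $\varepsilon>0$ be rational. For $i\ge c\varepsilon$ we have
$x\in\Amp((i/\varepsilon)L\pm iN)$. Thus
$\Amp(L)\subset\Amp(L\pm\varepsilon N)$. As $L$ is arbitrary, equality
holds.

(iii) Suppose $r\ge2$, and put $g=\Delta^{r-2}f$. Then $g$ has bounded
image, $\Delta g(i)\equiv\Delta g(0)$, and $g(i)-g(0)\equiv i\Delta g(0)$.
So $\Delta^{r-1}f\equiv0$ by (ii), and we conclude by induction.
\end{proof}

Call a noetherian ring \emph{strictly complete} if it is complete local with
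algebraically closed residue field. Every noetherian local ring has a flat
local homomorphism to such a ring \cite[$0_{\rm III}$ 10.3.1]{EGA}.

\begin{lemma}\label{lem:line}
If $R$ is strictly complete and $\cN\in\Pic(\bA^1_X)$, then
$\cN_0\equiv\cN_1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the translation $t\mapsto t+1$ of $\bA^1$. Call a
$\bZ[\tau]$-module unipotent if each element is killed by a power of
$\tau-1$. This property passes to subquotients and extensions. By Lemma
\ref{lem:bounded} (i) and (iii), applied to $i\mapsto\cN_i$, it suffices to
show that $\Pic(\bA^1_X)$ is unipotent.

For any noetherian scheme $W$, with nilradical $\mathfrak n$, the group
$\cO(\bA^1_W)^*$ is unipotent. Indeed, it has a finite filtration whose
quotients embed into $\cO(W_{\red})^*$ or into
$H^0(W,\mathfrak n^i/\mathfrak n^{i+1})[t]$. By the Mayer--Vietoris
sequence, we may therefore assume that $X=\Spec B$. We may then assume $B$
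reduced. Its normalization $\tilde B$ is finite, since $R$ is excellent. If
$\mathfrak c$ denotes the conductor, we have the exact sequence
\cite[I.3.10]{We13}
$$
(\tilde B/\mathfrak c)[t]^*\longrightarrow\Pic B[t]\longrightarrow
\Pic\tilde B[t]\times\Pic\,(B/\mathfrak c)[t].
$$
Since $\Pic\tilde B[t]=\Pic\tilde B$, noetherian induction completes the
proof.
\end{proof}

The pencils of divisors in the next proof are like those that Suslin and
Voevodsky use to compute the singular homology of relative curves
\cite{SV96}.

\begin{proposition}\label{prop:family}
Let $R$ be strictly complete, with residue field $k$. Let $T$ be a smooth
algebraic space over $S$ with $T_k$ irreducible, and let
$\cL\in\Pic(T\times X)$. Then $\cL_a\equiv\cL_b$ for all $a,b\in T(S)$.
\end{proposition}

\begin{proof}
Write $a_0\in T(k)$ for the reduction of $a$. The map $a\mapsto a_0$ is
surjective by Hensel's lemma.

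First suppose that $T=C$ is an affine scheme of relative dimension $1$.
Embed $C$ as an open subscheme of a projective $S$-scheme $\bar C$, and let
$\cI$ be the ideal of $\bar C\setminus C$. The section $a$ is a Cartier
divisor on $\bar C$, and we have exact sequences
$$
0\longrightarrow\cI((j-1)a)\longrightarrow\cI(ja)\longrightarrow
\cO(ja)|_a\longrightarrow0 .
$$
The maps $H^1(\cI((j-1)a))\to H^1(\cI(ja))$ are surjections of finite
$R$-modules, so they are bijective for $j\gg0$. Hence, for some $j\ge1$,
there are sections $f$ of $\cI(ja)$ and $g$ of $\cI((j+1)a)$ that generate
these sheaves along $a$.

Let $\Gamma$ be the smooth projective model of $C_k$, let $\gamma$ be its
genus, and put $B=\cO(\Gamma\setminus\{a_0\})$. Then $f,g$ restrict to
$\bar f,\bar g\in B$, with poles of exact orders $j$ and $j+1$ at $a_0$. The
monomials $\bar f^u\bar g^v$ with $u\ge0$ and $0\le v<j$ have distinct pole
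orders. So $1,\bar g,\dots,\bar g^{j-1}$ is a basis of $k(\Gamma)$ over
$k(\bar f)$. As $B$ is finite over $k[\bar f]$, there is a non-zero
$\delta\in k[\bar f]$ such that $\delta B$ lies in the span of those
monomials with $u\ge1$. Comparing pole orders, we see that every element of
$\delta B$ with a pole of order at most $e$ lifts to $H^0(\bar C,\cI(ea))$.

Assume for now that $b_0\ne a_0$ and $\delta(b_0)\ne0$. Let $m$ be the sum
of $2\gamma$ and the pole order of $\delta$. For every $i\ge1$, the space
$\delta\,H^0(\Gamma,\cO((i+2\gamma)a_0))$ surjects onto $\cO_{ib_0}$, by
Riemann--Roch. By Nakayama's lemma,
$$
H^0(\bar C,\cI((i+m)a))\longrightarrow\cO_{ib}
$$
is surjective. Choose $h$ with image $1$. Let $W\subset\bA^1\times\bar C$ be
the zero scheme of the section $1-th$ of $\cO((i+m)a)$. It is contained in
$\bA^1\times C$. So it is proper and affine over $\bA^1_S$, hence finite.
It is also flat over $\bA^1_S$, since it is locally defined by one equation
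in a smooth relative curve. Moreover,
$$
W_0=(i+m)a,\qquad W_1=ib+D_i,
$$
where $D_i\subset C$ is a relative Cartier divisor, finite of degree $m$
over $S$.

Apply Lemma \ref{lem:line} to the norm of $\cL$ along $W\times X\to\bA^1_X$.
Since norms are additive in the divisor, we get
$$
i(\cL_a-\cL_b)\equiv\Nm_{D_i\times X/X}(\cL)-m\cL_a .
$$
The $D_i$ are sections of the Hilbert scheme of $m$ points of $C$, and $m$
does not depend on $i$. So the right-hand sides form a bounded set by Lemma
\ref{lem:bounded} (i), and $\cL_a\equiv\cL_b$ by Lemma \ref{lem:bounded}
(ii). For a given $a$ we excluded only finitely many values of $b_0$. Thus
any two sections may be compared with a common third one, which settles the
case of curves.

Next let $T$ be affine, with $d=\dim T_k$. If $d=0$, then $a=b$. Otherwise,
by inserting a third section, we may assume that $a_0\ne b_0$. By Bertini's
theorem \cite{KA79}, some smooth irreducible curve in $T_k$ contains $a_0$
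and $b_0$. After shrinking $T$, this curve is defined by $d-1$ equations.
As $a$ and $b$ are disjoint, these lift to functions on $T$ that vanish on
$a$ and $b$. After shrinking again, their zero scheme is a smooth affine
relative curve with irreducible special fiber, and the first case applies.

In general, $a$ and $b$ lift to affine \'etale $T$-schemes with irreducible
special fibers. The images of these two fibers share a $k$-point. A section
of $T$ through that point lifts to both schemes, and the affine case
applies.
\end{proof}

We now construct a smooth substitute for $G$. The idea comes from Artin's
construction of smooth atlases for flat groupoids \cite[Thm.~6.1]{Ar74}.
\emph{Up to and including Lemma \ref{lem:descent}, we assume that the fibers
of $G$ have dimension at least $2$.}

The Hilbert functor of $n$ points of $G/S$ is a separated algebraic space of
finite type \cite{Ry11}. Let $P=P_n$ be the subspace of those $Z$ whose
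fibers are regularly embedded in the fibers of $G$. It is open
\cite[IV 19.2.4]{EGA}. It is stable under left and right translations, and
under the involution $\iota:Z\mapsto Z^{-1}$.

We will use the following standard consequence of deformation theory. Let
$k$ be algebraically closed, $I$ a finite $k$-scheme, and $Q$ a smooth
quasi-projective variety. Then
\begin{equation}\label{eqn:weil}
\Hom(I,Q)\to Q^{I(k)}\ \text{ is a composite of affine space bundles.}
\end{equation}

\begin{lemma}\label{lem:hilb}
For a suitable $n\ge1$, the morphism $P\to S$ is smooth and surjective, with
geometrically irreducible fibers.
\end{lemma}

\begin{proof}
Over an artinian local ring, a point $Z$ of $P$ is defined locally by a
sequence that is regular on the closed fiber. Any lift of these equations
defines a flat lift of $Z$. So $P$ is smooth.

Let $\Spec k\to S$ be a geometric point. Put $M=(G_k)_{\red}$, a smooth
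connected group of dimension $d\ge2$. The quotient $I=G_k/M$ is a finite
local scheme, of length $\ell$ say. The $M$-torsor $G_k\to I$ is trivial
since $M$ is smooth, so $G_k\cong I\times M$ as schemes. In particular,
$G_k$ is Cohen--Macaulay, and a finite subscheme $Z$ is regularly embedded
exactly when it is locally defined by $d$ equations. Such equations restrict
to a regular sequence on $M$. So this holds if and only if $Z$ is flat over
$I$ and $Z\cap M$ is regularly embedded in $M$. If $n=r\ell$, the fiberwise
flatness criterion now gives
$$
P_k\cong\Hom(I,Q),
$$
where $Q$ is the scheme of regularly embedded subschemes of length $r$ in
$M$. If $\ell\nmid n$, then $P_k$ is empty.

The scheme $Q$ is smooth, as above. Its open subset $Q^\circ$ of reduced
subschemes is irreducible and non-empty. It is also dense: one smooths a
subscheme by adding to its local equations general affine-linear functions
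of \'etale coordinates. By (\ref{eqn:weil}), $P_k$ is irreducible when
$\ell\mid n$.

Finally, the images of the $P_n$ form an open covering of $S$, which
increases with $n$ for divisibility. So one of them is $S$.
\end{proof}

Fix such an $n$. Let $\cZ\subset P\times G$ be the universal subscheme and
$\pi:\cZ\to P$ the projection. Define $\rho_\pm:\cZ\to P$ by
$\rho_\pm(Z,z)=Zz^{\pm1}$. For an invertible sheaf $\cF$ on $P$, or on any
base change of $P$, put
$$
\Theta(\cF)=4n\,\cF-\Nm_\pi(\rho_+^*\cF+\rho_-^*\cF).
$$
For a class $\lambda$ on a geometric fiber $G_k$, write $\Nm(\lambda)$ for
the norm along $\pi$ of its pull-back to $\cZ_k$.

We recall Rosenlicht's results on units \cite{Ro61}. A unit on a product of
two varieties is a product of units on the factors. A unit on a smooth
connected group is a scalar multiple of a character.

\begin{lemma}\label{lem:fiber}
Let $\Spec k\to S$ be a geometric point.

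\noindent
{\rm (i)} For any $u\in\cO(P_k)^*$, the function $u\cdot\iota^*u$ is
constant.

\noindent
{\rm (ii)} Let $F$ be a proper closed subset of $G_k$. Let $E$ be a divisor
on $P_k$ whose support consists of subschemes that meet $F$. Then the class
of $E$ in $\Pic(P_k)_\bQ$ is $\Nm(\lambda)$ for some
$\lambda\in\Pic(G_k)_\bQ$.

\noindent
{\rm (iii)} For any $\lambda\in\Pic(G_k)_\bQ$, we have
$\Theta(\Nm(\lambda)+\iota^*\Nm(\lambda))=0$. If $G_k$ is affine, then
$\Pic(G_k)_\bQ=0$.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. The projection $P_k\to Q$ is
$Z\mapsto Z\cap M$, so it commutes with inversion.

(i) By (\ref{eqn:weil}), $u$ comes from $Q$. Its pull-back to the complement
of the diagonals in $M^r$ extends to a unit on $M^r$, since $d\ge2$. This
unit is a multiple of a character. So $u\cdot\iota^*u$ is constant over
$Q^\circ$, and hence everywhere.

(ii) As $M$ is quasi-projective, we may enlarge $F$ to a union of prime
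divisors $F_i$ of $M$. Let $\lambda_i$ be the class of the Cartier divisor
$I\times F_i$ on $G_k$. The norm of its canonical section vanishes exactly
on the set $E_i$ of subschemes that meet $F_i$. So it suffices to show that
$E_i$ is a prime divisor.

Now $E_i$ is the preimage of the analogous subset $E'_i\subset Q$. A general
translate of a finite set avoids $F_i$. Hence $E'_i$ contains no $M$-orbit,
and has pure codimension $1$. The irreducible components of
$Q\setminus Q^\circ$ are $M$-stable, so every component of $E'_i$ meets
$Q^\circ$. But $E'_i\cap Q^\circ$ is the image of an open subset of
$F_i\times M^{r-1}$. Thus $E'_i$ is irreducible, and so is $E_i$ by
(\ref{eqn:weil}).

(iii) The restriction maps $\Pic(G_k^j)_\bQ\to\Pic(M^j)_\bQ$ are injective.
Indeed, $G_k=M$ in characteristic $0$, and in characteristic $p$ the kernel
of restriction along a nilpotent immersion is $p$-power torsion. Also, every
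class in $\Pic(M)_\bQ$ comes from the Albanese variety of $M$, because a
multiple is linearizable for the affine part of $M$ (see
\cite[Sec.~2]{Br10}). This gives the last assertion.

Put $\mu=\lambda+\iota^*\lambda$, where $\iota$ also denotes the inversion
of $G_k$. Then $\mu|_M$ comes from a symmetric class on an abelian variety.
By the theorem of the cube \cite[\S 6]{Mu70},
$$
m_+^*\mu+m_-^*\mu=2p_1^*\mu+2p_2^*\mu\quad\text{in }\Pic(G_k^2)_\bQ,
$$
where $m_\pm(g,h)=gh^{\pm1}$. Take norms along
$\cZ_k\times_{P_k}\cZ_k\to P_k$. The left-hand side gives
$\Nm_\pi(\rho_+^*\Nm(\mu)+\rho_-^*\Nm(\mu))$, and the right-hand side gives
$4n\Nm(\mu)$. So $\Theta(\Nm(\mu))=0$, as required.
\end{proof}

The next lemma uses the Ramanujam--Samuel theorem \cite[IV 21.14.3]{EGA}: on
a scheme smooth over a normal noetherian base, a Weil divisor whose support
contains no component of a fiber is Cartier.

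\begin{lemma}\label{lem:E}
Let $X=G\cdot U$ be $G$-normal, with $U$ affine. Let $G$ act on $P\times X$
by $g\cdot(Z,x)=(Zg^{-1},g\cdot x)$. There is a $G$-linearized invertible
sheaf $\cE$ on $P\times X$ with the following properties.

\noindent
{\rm (i)} For each geometric point $x\in X(k)$, the restriction of $\cE$ to
$P_k\times\{x\}$ has class $\Nm(\lambda)$ for some
$\lambda\in\Pic(G_k)_\bQ$.

\noindent
{\rm (ii)} For each strictly complete $R$-algebra $R'$ and each
$Z\in P(R')$, the set $\Amp(\cE_Z)$ contains the special fiber of $X_{R'}$.
\end{lemma}

\begin{proof}
Consider the $G$-stable open subset
$$
\Omega=\{(Z,x)\mid Z\cdot x\subset U\}\subset P\times X .
$$
Its inclusion is an affine morphism. Indeed, it is the Weil restriction
along $\cZ\times X\to P\times X$ of a base change of the affine morphism
$U\to X$. For a geometric point $x$, the set
$F_x=\{g\mid g\cdot x\notin U\}$ is a proper closed subset of $G_k$, and a
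general translate of any $Z$ avoids it. So $\Omega$ meets $P_k\times\{x\}$.

Put $\cX=[X/G]$ and $\cH=[(P\times X)/G]$. The morphism $\cH\to\cX$ is
representable and smooth, with geometric fibers $P_k$. The reduced
complement of $[\Omega/G]$ in $\cH$ contains no fiber. It has pure
codimension $1$ by \cite[IV 21.12.7]{EGA}. Since $\cX$ is normal, the
Ramanujam--Samuel theorem, applied in smooth charts, shows that it is a
Cartier divisor. Let $\cE$ be the pull-back to $P\times X$ of the associated
invertible sheaf. It has a section whose non-vanishing locus is $\Omega$.
Now (i) follows from Lemma \ref{lem:fiber} (ii).

For (ii) we work over $R'$, with residue field $k$. For any $Z'\in P(R')$,
the open subset $\Omega_{Z'}\subset X$ is affine. Indeed,
$Z'\times\Omega_{Z'}$ is affine over $Z'\times X$, and is contained in the
affine open subset $\{(z,x)\mid z\cdot x\in U\}\cong Z'\times U$. So it is
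affine, and $\Omega_{Z'}$ is affine by descent. Hence
$\Omega_{Z'}\subset\Amp(\cE_{Z'})$. This last set equals $\Amp(\cE_Z)$ by
Proposition \ref{prop:family}.

Finally, $P(R')\to P(k)$ is surjective, and $P(k)$ is dense in $P_{k'}$ for
every field extension $k'/k$. So the $\Omega_{Z'}$ cover $X_k$.
\end{proof}

It remains to remove the parameter space $P$. Over a normal base this is
classical.

\begin{lemma}\label{lem:normal}
Let $f:W\to Y$ be a smooth surjective morphism of noetherian algebraic
spaces with geometrically connected fibers, where $Y$ is normal and
irreducible. If $\cN\in\Pic(W)$ is torsion on the geometric generic fiber,
then a positive multiple of $\cN$ lies in $f^*\Pic(Y)$.
\end{lemma}

\begin{proof}
By taking a norm from a finite field extension, we see that some multiple
$m\cN$ is trivial on the generic fiber. So it is the class of a Cartier
divisor that does not dominate $Y$. As $f$ is flat with integral fibers,
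this divisor is $f^*D$ for a Weil divisor $D$ on $Y$. By faithfully flat
descent, $D$ is Cartier.
\end{proof}

To pass from the normalization of $X$ to $X$, we use a Frobenius argument of
the kind found in \cite{Ko97,Wi22}.

\begin{lemma}\label{lem:power}
Let $B\to B'$ be a finite homomorphism of finitely generated $\bZ$-algebras,
surjective on spectra, whose kernel and cokernel are killed by an integer
$e\ge1$.

\noindent
{\rm (i)} The kernel of $B^*\to B'^*$ is torsion.

\noindent
{\rm (ii)} Suppose that $u\in B'^*$ takes the same value at any two
geometric points of $\Spec B'$ that induce the same geometric point of
$\Spec B$. Then a positive power of $u$ lifts to $B^*$.
\end{lemma}

\begin{proof}
The kernel of $B\to B'$ is nilpotent and killed by $e$, which gives (i).

For (ii) we may assume that $B\subset B'$. Put $C=B[u]$. By assumption,
$\Spec C\to\Spec B$ is a finite universal homeomorphism. Modulo a prime $p$,
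it is therefore a factor of a power of Frobenius \cite[Prop.~6.6]{Ko97}. So
$u^{p^i}\in B+pC$ for some $i$. The binomial formula gives
$u^{p^{i+j}}\in B+p^{j+1}C$ for all $j\ge0$. Hence one positive power of $u$
lies in all the subrings $B+p^eC$ with $p\mid e$. Their intersection is $B$,
since $e$ kills $C/B$. This power is a unit of $B$, because $B'$ is integral
over $B$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $R$ be finitely generated over $\bZ$, and let $X$ be irreducible and
$G$-normal. Suppose that $\cN\in\Pic(P\times X)$ is torsion on the geometric
fibers of the projection $p:P\times X\to X$. Then a positive multiple of
$\cN+\iota^*\cN$ lies in $p^*\Pic(X)$.
\end{lemma}

\begin{proof}
Let $\nu:\tilde X\to X$ be the normalization of $X_{\red}$, a finite
surjective morphism. The group scheme $G\otimes\bQ$ is smooth by Cartier's
theorem, so $X\otimes\bQ$ is normal (possibly empty). Thus the kernel and
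cokernel of $\cO_X\to\nu_*\cO_{\tilde X}$ are killed by a positive integer.

By Lemma \ref{lem:normal}, after replacing $\cN$ with a multiple, there is
an isomorphism $\beta:\nu^*\cN\to p^*\cM$ with $\cM\in\Pic(\tilde X)$. Put
$\cN'=\cN+\iota^*\cN$. Then $\beta\otimes\iota^*\beta$ identifies
$\nu^*\cN'$ with $p^*(2\cM)$. This yields a descent datum
$$
\theta:\nu^*p_1^*\cN'\longrightarrow\nu^*p_2^*\cN'
\quad\text{on }P\times P\times\tilde X .
$$

Let $y,y'\in\tilde X(k)$ be geometric points over the same $x\in X(k)$.
After choosing bases of $\cM_y$ and $\cM_{y'}$, we may view $\beta_y$ and
$\beta_{y'}$ as trivializations of $\cN$ on $P_k\times\{x\}$. They differ by
a unit $u$. The corresponding trivializations of $\cN'$ differ by
$u\cdot\iota^*u$, which is constant by Lemma \ref{lem:fiber} (i). Therefore
$\theta_y=\theta_{y'}$.

Cover $P\times P\times X$ by finitely many affine \'etale charts on which
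$p_1^*\cN'$ and $p_2^*\cN'$ are trivial. By Lemma \ref{lem:power} (ii), a
power of $\theta$ comes from an isomorphism on each chart. By Lemma
\ref{lem:power} (i), after taking a further power, these isomorphisms glue
and satisfy the cocycle condition on $P^3\times X$. So a multiple of $\cN'$
descends along the faithfully flat morphism $p$.
\end{proof}

We now return to an arbitrary $G$.

\begin{lemma}\label{lem:reduction}
To prove Theorem \ref{thm:qp} and the first assertion of Theorem
\ref{thm:lin} {\rm (i)}, we may assume the following: $X=G\cdot U$ is
irreducible, $U$ is affine, the fibers of $G$ have dimension at least $2$,
and $R$ is finitely generated over $\bZ$.
\end{lemma}

\begin{proof}
For Theorem \ref{thm:lin} we start with $U=X$. In both cases, replace $X$
with $G\cdot U$. The connected components of the normal stack $[X/G]$ are
irreducible. So are their preimages in $X$, since $X\to[X/G]$ is open with
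geometrically irreducible fibers. Thus we may assume $X$ irreducible.

Choose sections $s_1,\dots,s_r$, with $r\ge2$, of an ample sheaf on $U$,
such that the $U_{s_i}$ are affine and cover $U$. They define an affine
morphism $U\to\bP^{r-1}_S$. As in Jouanolou's trick, the open subset
$$
U'=\Big\{(x,t)\in U\times\bA^r\ \Big|\ \sum t_is_i(x)\ne0\Big\}
$$
is affine, being the preimage of an affine open subset of
$\bP^{r-1}\times\bA^r$. Replace $(G,X,U)$ with
$(G\times\bG_a^r,X\times\bA^r,U')$. The quotient stack is unchanged, the
saturation of $U'$ is $X\times\bA^r$, and both conclusions pass to
$X\times\{0\}$.

By \cite[IV 8, 9.7.7, 11.2.6]{EGA}, the triple $(G,X,U)$ now comes from a
triple $(G_0,X_0,U_0)$ over a finitely generated subring $R_0\subset R$,
where $G_0$ is flat with connected fibers of dimension at least $2$, and
$U_0$ is affine. Let $\cX_1$ be the normalization of the reduced closure of
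the image of $[X/G]\to[X_0/G_0]$. Then $\cX_1=[X_1/G_0]$, where $X_1$ is an
irreducible $G_0$-normal scheme, finite over $X_0$. The preimage $U_1$ of
$U_0$ is affine.

As $[X/G]$ is normal and irreducible, it maps dominantly to $\cX_1$. The
resulting equivariant morphism $X\to X_1\otimes_{R_0}R$ is a section of a
finite morphism, hence a closed immersion. It maps $X$ into
$(G_0\cdot U_1)\otimes_{R_0}R$. So it suffices to treat $G_0\cdot U_1$.
Each of these steps preserves the affineness assumption of Theorem
\ref{thm:lin} (i).
\end{proof}

We can now prove Theorem \ref{thm:qp}, in the situation of Lemma
\ref{lem:reduction}. With $\cE$ as in Lemma \ref{lem:E}, put
$$
\cF=\cE+\iota^*\cE,\qquad\cN=\Theta(\cF).
$$
By Lemmas \ref{lem:E} (i) and \ref{lem:fiber} (iii), $\cN$ is torsion on the
geometric fibers of $p$. So Lemma \ref{lem:descent} yields $L\in\Pic(X)$ and
$m\ge1$ with $p^*L=m(\cN+\iota^*\cN)$. We show that $L$ is ample.

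Let $R'$ be a strictly complete flat $R$-algebra, and choose $Z\in P(R')$.
The Weil restriction $T=\Hom_{R'}(Z,P_{R'})$ is an algebraic space
\cite[Tag 05YF]{SP}. It is smooth because $P$ is, and its special fiber is
irreducible by (\ref{eqn:weil}). Pull back $\cF$ by the evaluation map
$Z\times T\to P$, and take the norm to $T\times X$. Apply Proposition
\ref{prop:family} to this family, at the sections $\rho_\pm|_Z$ and at the
constant map with value $Z$. We get
$$
(\Nm_\pi\rho_\pm^*\cF)_Z\equiv n\cF_Z .
$$
The same proposition gives $\cE_{Z^{-1}}\equiv\cE_Z$. Hence
$\cN_Z\equiv2n\cF_Z\equiv4n\cE_Z$, and likewise for $Z^{-1}$. Therefore
$$
L_{R'}\equiv8mn\,\cE_Z .
$$
By Lemma \ref{lem:E} (ii), $\Amp(L_{R'})$ contains the special fiber of
$X_{R'}$. As $R'$ varies, the images of these fibers cover $X$. So
$\Amp(L)=X$ by Lemma \ref{lem:amp} (ii).

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

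(i) We first construct the ample sheaf, in the situation of Lemma
\ref{lem:reduction}. With the notation of Lemma \ref{lem:E} and its proof,
view $\cE$ as a sheaf on $\cH$. It suffices to descend a positive multiple
$m\cE$ along $\cH\to\cX$. Indeed, this gives a $G$-linearized sheaf $L$ on
$X$ with $p^*L=m\cE$, and $L$ is ample by Lemmas \ref{lem:E} (ii) and
\ref{lem:amp} (ii).

Let $P'\to P$ be the frame bundle of $\pi_*\cO_\cZ$. The action of $G$ on
$P'$ by right translations is free, because a translation that induces the
identity on $Z$ is trivial. So $Y=[(P'\times X)/G]$ is an algebraic space.
It is smooth over $\cX$, with irreducible geometric fibers $P'_k$. Thus $Y$
is normal and irreducible.

By Lemmas \ref{lem:E} (i) and \ref{lem:fiber} (iii), $\cE$ is torsion on the
geometric generic fiber of $Y\times_\cX\cH\to Y$. By Lemma \ref{lem:normal},
the pull-back of some multiple $m\cE$ comes from $Y$. We obtain a descent
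datum
$$
\theta:p_1^*(m\cE)\longrightarrow p_2^*(m\cE)
\quad\text{on }Y\times_\cX\cH\times_\cX\cH .
$$
Over a geometric point of $\cX$, this space is $P'_k\times P_k\times P_k$.
Fix $y_0\in P'(k)$. The unit $\theta(y,Z,Z')/\theta(y_0,Z,Z')$ equals $1$
for $y=y_0$, and also for $Z=Z'$. By Rosenlicht's result it is identically
$1$. So the two pull-backs of $\theta$ to the reduced space
$Y\times_\cX Y\times_\cX\cH\times_\cX\cH$ agree. Hence $\theta$ descends to
$\cH\times_\cX\cH$. There it still satisfies the cocycle condition, and so
$m\cE$ descends to $\cX$.

For the immersion, we return to the original $X$, and take $L$ linearized
and very ample. The $G$-module $H^0(X,L)$ is a quasi-coherent sheaf on the
noetherian stack $[S/G]$. So it is the filtered union of its finitely
generated $G$-submodules \cite[Prop.~15.4]{LMB00}. A large enough one, $V$,
defines an equivariant immersion $X\to\bP(V)$. This last argument does not
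use the connectedness of the fibers.

\smallskip

(ii) We follow \cite[Sec.~3]{Br10}, with (i) in place of Sumihiro's theorem.
Let $K=\ker q$. The morphism $[X/K]\to[X/G]$ is an $A$-torsor, so $X$ is
$K$-normal. By (i), there is an ample $K$-linearized sheaf $L$ on $X$. Its
pull-back under the action $G\times X\to X$ descends to a sheaf $\cL$ on
$A\times X$, which is ample relative to $A$. For points $g$ of $G$ and $x$
of $X$ with values in any scheme, $\cL_{g\cdot x}$ is the pull-back of
$\cL_x$ under translation by $q(g)$.

Let $\phi_x:A\to A^\vee$ be the homomorphism defined by $\cL_x$. Let
$c(x)\in A^\vee$ be the class of $\cL_x-[-1]^*\cL_x$. Then
$$
\phi_{g\cdot x}=\phi_x,\qquad c(g\cdot x)=c(x)+2\phi_x(q(g)).
$$
Let $x$ be a geometric generic point of $X$. Its stabilizer is affine, so
its orbit map is quasi-affine. Hence $q^*\cL_x$ is ample on $G_k$. Since
$K_k$ is affine, the Albanese variety of $(G_k)_{\red}$ maps to $A_k$ by an
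isogeny. A sheaf on the Albanese variety of a smooth connected group is
ample if its pull-back to the group is ample
\cite[Lem.~3.1 (iv)]{Br10}. So $\cL_x$ is ample.

The degree $\chi(\cL_x)^2$ of $\phi_x$ is locally constant in $x$. Thus
$\phi:A_X\to A^\vee_X$ is an isogeny. Choose $e\ge1$ that kills its kernel.
There is a unique $\phi':A^\vee_X\to A_X$ with $\phi'\circ\phi=[e]$. Put
$m=2e$ and $\psi(x)=\phi'_x(c(x))$. Then
$\psi(g\cdot x)=\psi(x)+mq(g)$. It follows that $X\cong G\times^HX_0$, where
$H=q^{-1}(A[m])$ and $X_0=\psi^{-1}(0)$.

The morphism $[X/K]\to[X/H]$ is finite and locally free. The norm of $L$
along it is an $H$-linearized sheaf on $X$. The underlying sheaf is the norm
of the ample sheaf $\cL|_{A[m]\times X}$, so it is ample
\cite[II 6.6.1]{EGA}. As in (i), we obtain an $H$-equivariant immersion
$X_0\to\bP(V)$. Let $\cV$ be the $G$-linearized sheaf on $A\cong G/H$
associated with $V$. Then $X$ embeds into $G\times^H\bP(V)=\bP(\cV)$.

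\smallskip

Finally, we prove the corollary. If $X$ is homogeneous, then $[X/G]$ is a
gerbe over $S$, and hence is smooth over $S$ \cite[Tag 0DN8]{SP}. So $X$ is
$G$-normal. For any affine open $U\subset X$, the set $G\cdot U$ is the
preimage of the open image of $U$ in $S$. It is quasi-projective by Theorem
\ref{thm:qp}. If the generic fibers of $G$ are affine, Theorem \ref{thm:lin}
(i) gives, locally on $S$, an ample $G$-linearized sheaf on $G$. Such a
sheaf comes from $[G/G]=S$. So $\cO_G$ is ample, that is, $G$ is
quasi-affine.

\section{Proof of Theorem \ref{thm:amp}}\label{sec:amp}

By Lemma \ref{lem:amp} (ii), assertion (i) may be checked after flat base
changes to strictly complete rings. It then follows from Proposition
\ref{prop:family}.

For (ii), let $\varphi:G\times X\to X$ be the action, and let $S'\subset G$
be an affine open subset. It is flat over $S$. After base change to $S'$,
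apply (i) to $\varphi^*L$, at the neutral and tautological sections of
$G_{S'}$. By Lemma \ref{lem:amp} (ii), we find that the automorphism
$(g,x)\mapsto(g,g\cdot x)$ of $S'\times X$ preserves $S'\times\Amp(L)$. So
$\Amp(L)$ is $G$-stable. The last assertion follows by applying this to a
$G$-stable divisorial neighborhood.

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:branches}
Over a field, questions about non-smooth groups often reduce to the smooth
case by dividing by a Frobenius kernel, as in \cite{Br17}. Over a base there
is no such reduction.

Let $k$ be algebraically closed of characteristic $p$, let $R=k[[t]]$, and
let $G\subset\bG_a^2$ be the subgroup with equation
$$
y^p-t^{p-1}y=t^px .
$$
It is flat, with generic fiber $\bG_a$ and special fiber
$\bG_a\times\alpha_p$. Its normalization is $\Spec R[w]$, where $y=tw$ and
$x=w^p-w$. So every closed point of the special fiber has $p$ preimages.
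Thus $X=G$ is $G$-normal, but admits no universal homeomorphism to or from a
normal scheme. The involution $\iota$ in Lemma \ref{lem:descent} serves to
match the descent data along such branches.
\end{example}

\begin{example}\label{ex:node}
Let $R=\mathbb C[[t]]$, and let $X\subset\bP^2_S$ be the cubic with affine
equation $y^2=x^3+x^2+t$. It is regular and projective. Its smooth locus $G$
is a group scheme with connected fibers, and acts on $X$. The generic fiber
of $G$ is an elliptic curve. The special fiber is $\bG_m$, acting on a nodal
cubic.

The only $\bG_m$-stable neighborhood of the node is the whole nodal cubic.
On the other hand, a normal variety with a torus action is covered by stable
affine open subsets \cite{Su74}. So $X$ has no equivariant immersion into a
$G$-scheme with normal special fiber. In particular, it has none into a
scheme $\bP(\cV)$ as in Theorem \ref{thm:lin}, since a homogeneous coherent
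sheaf on an abelian variety is locally free.
\end{example}

\begin{example}\label{ex:hironaka}
In Theorem \ref{thm:qp}, it is not enough that the fiber of $G$ below a
given point be connected. Let $V$ be Hironaka's smooth complete complex
threefold with an involution $\sigma$, and let $v\in V$ be a closed point
such that no affine open subset contains both $v$ and $\sigma(v)$
\cite{Hi62}. Let $R=\mathbb C[t]_{(t)}$. Let $G$ be the open subgroup of
$(\bZ/2\bZ)_S$ obtained by deleting the non-trivial point of the special
fiber. It acts on $X=V\otimes_{\mathbb C}R$ via $\sigma$, and its special
fiber is trivial.

Suppose that the point $v$ of the special fiber had a $G$-stable
quasi-projective neighborhood. Then $v$ and $\sigma(v)$ would lie in an
affine open subset of $V\otimes\mathbb C(t)$. Specializing $t$ gives a
contradiction.
\end{example}

\end{document}
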